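\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amsthm,amssymb,stmaryrd}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\dt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\lc}{\mathrm{lc}}
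\newcommand{\inn}{\mathrm{in}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\title[Non-uniqueness of MHD contact discontinuities]{Rayleigh--Taylor Mixing and Non-uniqueness of Three-dimensional Contact Discontinuities for Ideal Compressible Magnetohydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang and Xin proved that contact discontinuities of ideal compressible magnetohydrodynamics (MHD) are locally well-posed in Sobolev spaces without the Rayleigh--Taylor sign condition. We show that in three dimensions this stabilization by the transversal magnetic field does not extend to entropy solutions, and we find the criterion which decides uniqueness in that class. If at one point of the interface the electric current has a jump, or the Rayleigh--Taylor coefficient is negative, then infinitely many bounded entropy solutions branch off from the contact discontinuity. They conserve energy locally and mix the two plasmas in a zone of width $ct^2$, for any $c$ below an explicit constant, while the magnetic field stays uniformly close to the unperturbed one. Conversely, if the current is continuous and the Rayleigh--Taylor coefficient is positive, then the contact discontinuity is unique and $L^2$ stable among all bounded entropy solutions. In particular, non-uniqueness holds for an open and dense set of piecewise smooth data, and no uniform transversal field, however strong, prevents a heavy plasma from mixing with a light one below it. No symmetry, analyticity or smallness is assumed. The proof combines a convex integration theorem for the full MHD system with the construction of a mixing layer coupled to the waves that it radiates.
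\end{abstract}

\maketitle

\section{Introduction}

\subsection{Eulerian formulation}
We study the conservation laws of ideal compressible magnetohydrodynamics (MHD) in the slab $\Omega=\mathbb{T}^2\times(-1,1)$:
\begin{equation}\label{MHD}
\begin{cases}
\dt\rho+\Div(\rho u)=0,\\
\dt(\rho u)+\Div\sigma=\rho g,\\
\dt B+\curl E=0,\quad \Div B=0,\\
\dt e+\Div Q=\rho g\cdot u.
\end{cases}
\end{equation}
The unknown $U=(\rho,u,B,p)$ consists of the density, velocity, magnetic field and pressure. The gravity $g\in\R^3$ is a constant vector, which may be zero. With a constant $\gamma>1$,
\begin{equation}\label{const}
\begin{aligned}
&\sigma(U)=\rho u\otimes u-B\otimes B+(p+\tfrac12|B|^2)I,&& E(U)=B\times u,\\
&e(U)=\tfrac12\rho|u|^2+\tfrac{1}{\gamma-1}p+\tfrac12|B|^2,&& Q(U)=(e+p+\tfrac12|B|^2)u-(u\cdot B)B.
\end{aligned}
\end{equation}
The entropy $S$ is defined by $p=\rho^\gamma \exp S$. We impose the second law of thermodynamics in the strong form
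\begin{equation}\label{ent}
\dt(\rho\chi(S))+\Div(\rho\chi(S)u)\ge0\quad\text{for every continuous nondecreasing }\chi.
\end{equation}

\begin{defn}
An \emph{entropy solution} on $[0,T)$ with initial data $U_0$ is a bounded measurable $U$ which satisfies \eqref{MHD}--\eqref{ent} and the initial condition in the weak sense. We require $U_0$ to be bounded, and $\rho,p,\rho_0,p_0$ to have positive lower bounds. Test functions are Lipschitz and compactly supported in $[0,T)\times\overline\Omega$. For the momentum equation and for $\Div B=0$ they vanish on $\p\Omega$.
\end{defn}

This choice of test functions expresses that the walls are impermeable and perfectly conducting. The solutions that we wish to examine within this class are the following.

\begin{defn}
A \emph{contact discontinuity} on $[0,T]$ consists of surfaces $\Sigma(t)\subset\Omega$, dividing $\Omega$ into an upper part $\Omega_+(t)$ and a lower part $\Omega_-(t)$, and of a classical solution $\bar U=(\bar\rho,\bar u,\bar B,\bar p)$ of \eqref{MHD} in $\Omega_\pm(t)$, with the following properties. The hypersurface $\Sigma=\bigcup_t\{t\}\times\Sigma(t)$ is $C^8$. On each side $\bar U$ is $C^8$ and $\bar\rho,\bar p>0$, up to the boundary. Moreover $\bar u=0$ on $\p\Omega$, the surface $\Sigma(t)$ moves with the velocity $\bar u$, and
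\begin{equation}\label{RH}
\jump{\bar p}=0,\quad\jump{\bar u}=\jump{\bar B}=0,\quad \bar B\cdot\nu\ne0\quad\text{on }\Sigma.
\end{equation}
Here $\nu$ is the unit normal to $\Sigma(t)$ pointing into $\Omega_+(t)$, and $\jump f=f_+-f_-$ is the difference of the two traces.
\end{defn}

Only the density and the entropy jump, and every contact discontinuity is an entropy solution. The basic question about these waves is whether the magnetic field which threads the interface suppresses the nonlinear Rayleigh--Taylor instability. A theorem about piecewise smooth solutions answers only a part of this question, because it presupposes that the two plasmas remain separated by a surface. In this paper we ask whether the conservation laws and the entropy inequalities force them to remain so.

\subsection{Related works}
Morando, Trakhinin and Trebeschi \cite{MTT1,MTT2} constructed MHD contact discontinuities in two dimensions under a Rayleigh--Taylor sign condition on $\jump{\p_\nu\bar p}$, and asked whether this condition is necessary. Trakhinin and Wang \cite{TW} treated the problem with surface tension. Wang and Xin \cite{WX}, whose paper is our starting point, proved local existence and uniqueness for $g=0$ in piecewise $H^m$, $m\ge4$, in two and three dimensions and with no sign condition. For $m\ge11$ their solutions are contact discontinuities in the above sense. For a viscous, non-resistive, incompressible plasma in a slab, a sufficiently strong transversal field is known to suppress the Rayleigh--Taylor instability for all time \cite{W}.

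Lipschitz solutions of conservation laws with a convex entropy are unique among bounded entropy solutions, by the work of Dafermos \cite{Da} and DiPerna \cite{Di}. For discontinuous solutions in several dimensions this can fail. The convex integration method of De Lellis and Sz\'ekelyhidi \cite{DS1,DS2} gives non-uniqueness for incompressible vortex sheets \cite{Sz}, for Riemann problems with shocks \cite{CDK,KKMM}, and for contact discontinuities of isentropic Euler systems \cite{KS}. The closest precedents of our construction are due to Gebhard, Kolumb\'an and Sz\'ekelyhidi \cite{GKS} and Gebhard and Kolumb\'an \cite{GK}. They obtained Rayleigh--Taylor mixing zones of width proportional to $t^2$ for the inhomogeneous incompressible Euler equations, starting from a flat interface, in \cite{GK} with the local energy inequality. In that setting the sharp interface problem is itself ill-posed, whereas here it is well-posed.

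For compressible MHD, Klingenberg and Markfelder \cite{KM} and Feireisl and Li \cite{FL} proved non-uniqueness for planar flows with a magnetic field perpendicular to the plane. Such a field acts only through its pressure. In the presence of magnetic tension there is additional rigidity, since the relation $E\cdot B=0$ survives weak limits. Faraco, Lindberg and Sz\'ekelyhidi \cite{FLS1,FLS2} developed convex integration under this constraint for three-dimensional homogeneous incompressible MHD, and H\"older continuous solutions were constructed in \cite{EPP,GS}. We do not know of an earlier non-uniqueness result for MHD contact discontinuities, or of an earlier construction of Rayleigh--Taylor mixing in a transversal magnetic field.

\subsection{Lagrangian reformulation}\label{sec:lag}
Throughout the paper we write
\[
Z=p^{1/\gamma},\qquad \theta=\rho/Z=\exp(-S/\gamma).
\]
If $x=\eta(t,y)$ is a $C^1$ family of orientation preserving diffeomorphisms, then a density $f$ and a flux $\mathbf f$ transform, in the sense of distributions, according to
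\begin{equation}\label{piola}
\det\nabla\eta\,(\dt f+\Div_x\mathbf f)=\dt(f\det\nabla\eta)+\Div_y\big((\cof\nabla\eta)^T(\mathbf f-f\eta_t)\big).
\end{equation}
Let $\bar\eta(t,y)$ be the flow of $\bar u$, starting from a $C^1$ diffeomorphism which maps $\{\pm y_3>0\}$ to $\Omega_\pm(0)$ and is $C^7$ on each side. It may be defined only locally. The quantities
\begin{equation}\label{frozen}
Z_0=\bar Z\det\nabla\bar\eta,\qquad b=(\cof\nabla\bar\eta)^T\bar B,\qquad\bar\theta
\end{equation}
depend on $y$ only. For $b$ this is Cauchy's integral, on which \cite{WX} is based. The functions $Z_0$ and $b$ are continuous, $\Div b=0$, and $b_3\ne0$ on $\{y_3=0\}$. Set
\begin{equation}\label{W}
W(y,M)=\frac{|Mb|^2}{2\det M}+\frac{Z_0^\gamma(\det M)^{1-\gamma}}{\gamma-1}.
\end{equation}
If $B=Mb/\det M$ and $p=(Z_0/\det M)^\gamma$, the derivative of $W$ in $M$ is
\begin{equation}\label{DW}
DW(y,M)=\big(B\otimes B-(p+\tfrac12|B|^2)I\big)\cof M.
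\end{equation}
Hence \eqref{MHD} reduces to
\begin{equation}\label{lag}
Z_0\bar\theta(\bar\eta_{tt}-g)=\Div DW(y,\nabla\bar\eta).
\end{equation}
We denote by $\bA^{kl}$ the matrix $(\p^2W/\p M_{ik}\p M_{jl})_{ij}$ at $M=\nabla\bar\eta$, so that $(\bA^{kl})^T=\bA^{lk}$.

\subsection{The jump of the force}
Let $D_t=\dt+\bar u\cdot\nabla$ and $a=D_t\bar u-g$. The momentum equation reads
\begin{equation}\label{force}
\bar\rho a=-\nabla\bar p+\curl\bar B\times\bar B.
\end{equation}

\begin{prop}\label{prop:jump}
The fields $\nabla\bar u$ and $a$ are continuous across $\Sigma$. The vector
\begin{equation}\label{G}
G:=\jump{\bar\rho}\,a=-\jump{\p_\nu(\bar p+\tfrac12|\bar B|^2)}\,\nu+(\bar B\cdot\nu)\jump{\p_\nu\bar B}
\end{equation}
is parallel to $\nu$ if and only if $\jump{\curl\bar B}=0$. In that case $G=-\jump{\p_\nu\bar p}\,\nu$.
\end{prop}

\begin{proof}
Since $D_t$ is tangent to $\Sigma$, the quantities $D_t\bar u$, $D_t\bar p=-\gamma\bar p\Div\bar u$ and $D_t\bar B=\bar B\cdot\nabla\bar u-\bar B\Div\bar u$ have no jump. Thus $(\bar B\cdot\nu)\jump{\p_\nu\bar u}=0$, which proves the first claim; compare \cite[Proposition 1.2]{WX}. Taking the jump of \eqref{force} gives \eqref{G}. Finally, $\nu\cdot\jump{\p_\nu\bar B}=\jump{\Div\bar B}=0$ and $\nu\times\jump{\p_\nu\bar B}=\jump{\curl\bar B}$.
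\end{proof}

\begin{prop}\label{prop:A}
The matrices $\nabla\bar\eta$ and $\bA^{kl}$ are continuous across $\{y_3=0\}$, and $\bA^{33}$ is positive definite there.
\end{prop}

\begin{proof}
Continuity follows from that of $\nabla\bar u$. Along $M+rv\otimes e_3$ both $\det M$ and $Mb$ are affine in $r$, with slopes $j=v\cdot(\cof M)e_3$ and $b_3v$. Differentiating \eqref{W} twice gives
\[
v\cdot\bA^{33}v=(\det\nabla\bar\eta)^{-1}\big(|b_3v-j\bar B|^2+\gamma\bar pj^2\big).
\]
As $b_3\ne0$, this vanishes only for $v=0$.
\end{proof}

\section{Main results}

\subsection{Statement of the results}
On $\Sigma$ define
\begin{equation}\label{cstar}
c_*=\frac{|G|+G\cdot\nu}{4(\bar\rho_++\bar\rho_-)}\ge0.
\end{equation}
By Proposition \ref{prop:jump},
\begin{equation}\label{crit}
c_*>0\quad\Longleftrightarrow\quad\jump{\curl\bar B}\ne0\ \text{ or }\ \jump{\p_\nu\bar p}<0.
\end{equation}
With our orientation, the Rayleigh--Taylor sign condition is $\jump{\p_\nu\bar p}>0$. The principal result is the following.

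\begin{thm}\label{thm:main}
Let $\bar U$ be a contact discontinuity on $[0,T]$, let $t_0\in[0,T)$ and $x_0\in\Sigma(t_0)$, and let $x(t)$ be the trajectory of $\bar u$ through $(t_0,x_0)$. Suppose that $0<c<c_*(t_0,x_0)$, and let $\delta>0$. Then there are $T_0,C>0$ and infinitely many entropy solutions $U$ on $[0,t_0+T_0)$ with initial data $\bar U(0)$ such that:
\begin{enumerate}
\item[(i)] $U=\bar U$ for $t\le t_0$, and for $|x-x(t)|\ge C(t-t_0)^{1/2}$;
\item[(ii)] $|B-\bar B|+|p-\bar p|\le\delta$ almost everywhere;
\item[(iii)] every nonempty open subset of
\[
\{(t,x):\ t_0<t<t_0+T_0,\ |x-x(t)|<c(t-t_0)^2\}
\]
meets each of the two sets $\{|\rho-\bar\rho_\pm(t_0,x_0)|<\delta\}$ in positive measure.
\end{enumerate}
If $\bar S$ is constant on each side of $\Sigma$ near $(t_0,x_0)$, the solutions can be chosen with equality in \eqref{ent}.
\end{thm}

The second theorem gives the converse, and a bound on mixing which is valid for all entropy solutions.

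\begin{thm}\label{thm:uniq}
Let $\bar U$ be a contact discontinuity on $[0,T]$ such that $\Sigma(0)$ is a graph over $\mathbb T^2$ and $\jump{\bar\rho}$ vanishes nowhere. Let $U$ be an entropy solution on $[0,T)$ with initial data $U_0$.
\begin{enumerate}
\item[(i)] Suppose that, for some constant $C_1$,
\begin{equation}\label{stable}
\jump{\curl\bar B}=0,\qquad\kappa:=\jump{\p_\nu\bar p}\ge0,\qquad D_t\kappa\le C_1\kappa\quad\text{on }\Sigma.
\end{equation}
The last condition is automatic if $\kappa>0$ on $\Sigma$, or if $\kappa\equiv0$. Then for almost every $t$,
\begin{equation}\label{stab}
\norm{(u-\bar u,B-\bar B,p-\bar p)(t)}_{L^2}+\norm{(\rho-\bar\rho)(t)}_{L^2}^3\le C\norm{U_0-\bar U(0)}_{L^2}.
\end{equation}
In particular, $\bar U$ is the only entropy solution with its initial data.
\item[(ii)] If $U_0=\bar U(0)$, then, whether or not \eqref{stable} holds, for almost every $t$,
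\begin{equation}\label{upper}
\norm{(u-\bar u,B-\bar B,p-\bar p)(t)}_{L^2}+\norm{(\rho-\bar\rho)(t)}_{L^2}^2\le Ct^2.
\end{equation}
\end{enumerate}
The constant $C$ depends only on $\bar U$ and on the pointwise bounds for $U$ and $U_0$.
\end{thm}

\begin{rem}
In the class of entropy solutions, the weak Rayleigh--Taylor sign condition $\kappa\ge0$ is therefore necessary for uniqueness. Even the strict condition is not sufficient, because the current must be continuous as well. The normal and tangential parts of \eqref{G} correspond to the two boundary integrals in the energy identity of \cite[Section 2.2]{WX}. Wang and Xin control both of them for piecewise smooth solutions. For weak solutions each of them can drive mixing.
\end{rem}

\begin{rem}
By \eqref{upper}, the set on which the density differs from $\bar\rho$ by a fixed amount has volume $O(t^2)$. In this averaged sense no entropy solution mixes a fixed portion of the interface at a rate faster than quadratic.
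\end{rem}

\begin{rem}
For the interfaces of Theorem \ref{thm:uniq}, the one case left undecided is that in which $c_*\equiv0$ but the last condition in \eqref{stable} fails near the zeros of $\kappa$. The solutions in Theorem \ref{thm:main} depend on all three space variables even when $\bar U$ does not, and $u-\bar u$ is bounded but need not be uniformly small. We make no claim that they are limits of dissipative flows.
\end{rem}

The first corollary says that non-uniqueness is the generic case. Let $\mathcal D$ be the set of Lagrangian initial data which are $C^\infty$ up to the boundary on each side, satisfy the hypotheses of \cite[Theorem 2.1]{WX} for every $m$, and have a density jump which is not identically zero. These hypotheses are recalled in Appendix \ref{app:data}.

\begin{cor}\label{cor:gen}
Let $g=0$. The data for which $c_*>0$ somewhere on $\Sigma(0)$ form an open and dense subset of $\mathcal D$ in the piecewise $H^m$ topology, for every $m\ge4$. Each of them admits infinitely many entropy solutions on every sufficiently short time interval.
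\end{cor}

Thus a planar contact discontinuity between two constant states is unique, by Theorem \ref{thm:uniq}, but it has arbitrarily small piecewise smooth perturbations which are not. The second corollary concerns the classical magnetic Rayleigh--Taylor problem.

\begin{cor}\label{cor:RT}
Let $g=-g_0e_3$ with $g_0>0$. Consider an equilibrium with $\bar u=0$, a constant field $\bar B$ with $\bar B_3\ne0$, and $\bar p'(x_3)=-g_0\bar\rho(x_3)$, where $\bar\rho$ is smooth except for a jump at $x_3=0$. If $\bar\rho_+<\bar\rho_-$, it is the unique entropy solution with its data. If $\bar\rho_+>\bar\rho_-$, the conclusions of Theorem \ref{thm:main} hold for all
\[
0<c<\frac{g_0}{2}\,\frac{\bar\rho_+-\bar\rho_-}{\bar\rho_++\bar\rho_-},
\]
whatever the strength and direction of $\bar B$.
\end{cor}

Indeed, in this case $G=g_0\jump{\bar\rho}\nu$.

\subsection{Strategy of the proofs}
Theorem \ref{thm:main} requires a relaxed system and a solution of it. In Section \ref{sec:ci} we relax \eqref{MHD} to a linear system with one mass current for each plasma. An average of pure states has four defects: an electromotive force, a stress, an energy and an energy flux. We show that an explicit open set of defects is generated by a finite hierarchy of current-vortex sheets. The first level separates the two plasmas. Six levels of shear produce the stress and the energy flux, and a last level rotates the magnetic field slightly and produces the electromotive force. Since the set is open relative to the constraint $E\cdot B=0$, convex integration applies. As a result only the volume averaged velocity of the mixture has to carry the field lines. Each plasma separately may drift across them. This step has no analogue for planar fields, where the induction equation is weakly closed \cite[Section 2.2]{FLS1}.

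In Section \ref{sec:layer} we let the plasmas fall through each other, in a direction which bisects $\nu$ and $G$. The layer has half-width $cs^2$, where $s=t-|y'|^2$ localizes the construction along the interface. For $c<c_*$ it releases energy at a rate of order $s^3$ per unit area. Spread over a region of thickness $s$, this sustains a turbulent pressure of order $s^3$, and only errors smaller than this can be absorbed by convex integration. The main difficulty is that the layer exerts a force of order $s^2$ on the surrounding plasma. The fast, slow and Alfv\'en waves which it radiates are thus too large to be treated as errors. We compute them to two orders from the linearization of \eqref{lag}. Transversality enters here, through Proposition \ref{prop:A}.

In Section \ref{sec:exact} we remove the remaining errors by integrating along straight lines. We also raise the entropies slightly, so that they become locally constant and all the inequalities \eqref{ent} hold at once. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

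For Theorem \ref{thm:uniq}, the relative energy in the variables $(u,B,Z)$ leaves a single uncontrolled term, $-\int Z(\theta-\bar\theta)a\cdot(u-\bar u)$. In Section \ref{sec:uniq} we cancel it by adding a potential energy for the misplaced plasma. Condition \eqref{stable} provides such a potential with the right sign.

\subsection{Notation}
We write $X=(t,x)$, $y=(y',y_3)$, and $\Div_X$ for the space-time divergence. Repeated Latin indices run from $1$ to $3$, and $\beta,\beta'$ from $1$ to $2$. The symbols $s_+$, $\tau_+$ and $(\cdot)_+$ denote positive parts, and otherwise $\pm$ labels the two plasmas. Constants in $\ls$ and $O(\cdot)$ do not depend on the small time $T_0$. In Sections \ref{sec:layer}--\ref{sec:proof}, $f=o(w)$ on a set means that $|f|\le\epsilon(T_0)w$ there, with $\epsilon(T_0)\to0$ as $T_0\to0$.

\section{Convex integration}\label{sec:ci}

\subsection{The relaxed system}
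A \emph{state} is $z=(J_+,J_-,\sigma,B,E,e,Q)$, where $J_\pm=(\varrho_\pm,m_\pm)\in\R\times\R^3$, $\sigma$ is a symmetric matrix, $B,E,Q\in\R^3$ and $e\in\R$. The relaxed system is
\begin{equation}\label{lin}
\begin{gathered}
\Div_XJ_\pm=0,\qquad\dt(m_++m_-)+\Div\sigma=0,\qquad\dt e+\Div Q=0,\\
\dt B+\curl E=0,\qquad\Div B=0.
\end{gathered}
\end{equation}
As in \cite{FLS1}, we identify $(B,E)$ with the two-form $F=E_i\,dx_i\wedge dt+\iota_B(dx_1\wedge dx_2\wedge dx_3)$. The second line of \eqref{lin} is $dF=0$, and $E\cdot B=0$ is equivalent to $F\wedge F=0$. Let
\[
\cM=\{z:\ E\cdot B=0,\ B\ne0\}.
\]
On $\cM$ one can write $F=f_1\wedge f_2$ with independent covectors, and $\{\iota_vF:v\in\R^4\}=\spn(f_1,f_2)$.

For $n=(n_0,n')\in\R\times\R^3$ with $n'\ne0$, let $\cV(n)$ be the space of states such that
\begin{equation}\label{cone}
J_\pm\cdot n=0,\quad n_0(m_++m_-)+\sigma n'=0,\quad n_0e+Q\cdot n'=0,\quad n\wedge F=0.
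\end{equation}
The last condition means $n_0B+n'\times E=0$ and $n'\cdot B=0$. A segment $[z_0,z_1]$ is \emph{admissible} if it lies in $\cM$ and $z_1-z_0\in\cV(n)$ for some such $n$. For $A\subset\cM$ put $A^{(0)}=A$, let $A^{(j+1)}$ be the union of all admissible segments, possibly degenerate, with endpoints in $A^{(j)}$, and let $A^\lc=\bigcup_jA^{(j)}$.

The next lemma is a version, away from $B=0$, of the analysis of segments in \cite{FLS1}.

\begin{lem}\label{lem:seg}
$(i)$ If $A$ is open in $\cM$, then so is every $A^{(j)}$.

$(ii)$ Let $z$ lie on an admissible segment $[z_0,z_1]$, and let $F$ and $\hat F$ be the two-forms of $z$ and $z_1-z_0$. Then there are $\tilde n$, $v\in\R^4$ and a state $\hat z\in\cV(\tilde n)$, as close to $z_1-z_0$ as we wish, whose two-form is $\hat F=\tilde n\wedge\iota_vF$.
\end{lem}

\begin{proof}
The conditions in \eqref{cone} other than the last define the kernel of a surjective linear map of $(J_\pm,\sigma,e,Q)$. This kernel depends continuously on $n$. A small change of $n$ can therefore be compensated by a small change of these components.

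$(i)$ Let $z=(1-\lambda)z_0+\lambda z_1$ with $z_1-z_0\in\cV(n)$, and let $\tilde z\in\cM$ be near $z$. Choose $v_1,v_2$ with $F(v_1,v_2)\ne0$. The formula $\tilde F=\iota_{v_1}\tilde F\wedge\iota_{v_2}\tilde F/\tilde F(v_1,v_2)$ shows that $\tilde F=\Phi^*F$ for a linear map $\Phi$ near the identity. Take $\hat z\in\cV(\Phi^*n)$ near $z_1-z_0$ with two-form $\Phi^*\hat F$. Then $[\tilde z-\lambda\hat z,\tilde z+(1-\lambda)\hat z]$ is admissible and its endpoints are near $z_0,z_1$. Induction on $j$ gives the claim.

$(ii)$ If $\hat F=0$, take $v=0$. Otherwise $\hat F=n\wedge f$ for a covector $f$, and $F\wedge\hat F=0$ because the segment lies in $\cM$. If $n\wedge F\ne0$, it follows that $f\in\spn(n,f_1,f_2)$, and we take $\tilde n=n$. If $n\wedge F=0$, then $n\in\spn(f_1,f_2)$. In this case we take $\tilde n=n+\epsilon f$ with a small $\epsilon\ne0$, and use $\hat F=\tilde n\wedge(-n/\epsilon)$.
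\end{proof}

\subsection{Laminates}
Fix a compact interval $\Theta\subset(0,\infty)$, constants $\theta_\pm\in\Theta$, and an open ball $\cY$ of pairs $(B,p)$ whose closure lies in $\{B\ne0,\ p>0\}$. Let $\alpha\in[0,1]$ and $Y=(u,B,p)$. A \emph{defect} is $d=(D,R,k,q)$, where $D,q\in\R^3$, $D\cdot B=0$, $R$ is a symmetric matrix and $k\in\R$. With $\rho=(\alpha\theta_++(1-\alpha)\theta_-)Z$, define the state $P(\alpha,Y,d)$ by
\begin{equation}\label{P}
\begin{gathered}
J_+=\alpha\theta_+Z(1,u),\qquad J_-=(1-\alpha)\theta_-Z(1,u),\qquad E=B\times u+D,\\
\sigma=\sigma(\rho,Y)+R,\qquad e=e(\rho,Y)+k,\qquad Q=Q(\rho,Y)+ku+Ru+q.
\end{gathered}
\end{equation}
A distinguished role is played by the isotropic defects $d_\pi=(0,\pi I,\frac74\pi,0)$, where $\pi>0$ is a turbulent pressure.

The \emph{boost} by $w\in\R^3$ is the linear map of states which fixes $\varrho_\pm,B$ and, with $\rho=\varrho_++\varrho_-$ and $m=m_++m_-$, acts by
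\begin{gather*}
m_\pm\mapsto m_\pm+\varrho_\pm w,\quad\sigma\mapsto\sigma+m\otimes w+w\otimes m+\rho w\otimes w,\quad E\mapsto E+B\times w,\\
e\mapsto e'=e+m\cdot w+\tfrac12\rho|w|^2,\qquad Q\mapsto Q+\sigma w+\tfrac12|w|^2m+e'w.
\end{gather*}
It preserves $\cM$ and maps $\cV(n_0,n')$ to $\cV(n_0-w\cdot n',n')$, so it preserves admissible segments. In \eqref{P} it replaces $u$ by $u+w$ and leaves $d$ unchanged.

\begin{lem}\label{lem:lam}
There are $\delta_0,C_0>0$, depending only on $\Theta$ and $\cY$, with the following property. Let $(B,p)\in\cY$, $\pi:=\frac47k>0$, $|D|+|R-\pi I|\le\delta_0\pi$ and $0<\pi'\le\delta_0\pi$. Then $P(\alpha,Y,d)\in A^\lc$, where $A$ is the set of states $P(\alpha,(u',B',p),d_{\pi'})\in\cM$ with
\begin{equation}\label{leaves}
|B'-B|\le C_0\sqrt\pi,\qquad|u'-u|\le C_0\Big(\sqrt\pi+\frac{|D|+|q|}{\pi}\Big).
\end{equation}
\end{lem}

\begin{proof}
After a boost we may assume $u=0$.

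\emph{Step 1: a rotation of the field.} For small $\delta_0$ we can choose $\hat B\perp B$ and $\hat u\parallel B$ with
\[
|\hat B|^2=4k-2\tr R-\pi'=(1+O(\delta_0))\pi,\qquad\hat B\times\hat u=D.
\]
Then $|\hat u|^2=O(\delta_0^2\pi)$. Consider the two states $P(\alpha,(\pm\hat u,B\pm\hat B,p),d_{\pi'})$. They have the same total pressure and the same electric field $D$, which is orthogonal to $B$ and $\hat B$. Their velocities and magnetic fields lie in the plane spanned by $B$ and $\hat B$. Hence they are joined by an admissible segment, with $n_0=0$ and $n'$ normal to this plane. The midpoint is $P(\alpha,Y,(D,R^0,k^0,q^0))$, where
\begin{gather*}
R^0=\rho\,\hat u\otimes\hat u-\hat B\otimes\hat B+(\tfrac12|\hat B|^2+\pi')I,\\
k^0=\tfrac12\rho|\hat u|^2+\tfrac12|\hat B|^2+\tfrac74\pi',\qquad q^0=-(\hat u\cdot B)\hat B.
\end{gather*}
We have
\begin{equation}\label{trace}
k^0-\tfrac12\tr R^0=\tfrac14(|\hat B|^2+\pi')=k-\tfrac12\tr R,\qquad|q^0|=|B||D|.
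\end{equation}
If $\delta_0$ is small, the eigenvalues of $\frac34\pi I-R^0$ and of $R-\frac34\pi I$ lie in $[\pi/8,3\pi]$.

\emph{Step 2: a shear.} Let $z'=P(\alpha,Y,(D,R',k',q'))$, and let $w$ be a unit eigenvector of $R'$. Take $n_0=0$ and $n'\ne0$ orthogonal to $w$ and $B$. For the boost of $z'$ by $\lambda w$ one finds
\[
J_\pm\cdot n=0,\quad\sigma n'=(p+\tfrac12|B|^2)n'+R'n',\quad Q\cdot n'=q'\cdot n',\quad n'\times E=n'\times D.
\]
These do not depend on $\lambda$, so any two such boosts are joined by an admissible segment. Given $r>0$ and $\mu\in\R$, let $\lambda_0<0<\lambda_1$ be the roots of
\[
\lambda^2-\frac{2\mu}{r}\lambda-\frac r\rho=0,\qquad\text{so that}\quad|\lambda_i|\le\frac{2|\mu|}{r}+\sqrt{\frac r\rho}.
\]
The probability measure on $\{\lambda_0,\lambda_1\}$ with mean zero has second moment $r/\rho$ and third moment $2\mu/\rho$. The corresponding average of the two boosts is
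\[
P\big(\alpha,Y,(D,R'+rw\otimes w,k'+\tfrac12r,q'+\mu w)\big).
\]

\emph{Step 3.} Start from the state of Step 1. Apply Step 2 three times with $\mu=0$, along an orthonormal eigenbasis of $R^0$, to reach the stress $\frac34\pi I$. Apply it three more times, along an orthonormal eigenbasis $w_j$ of $R$ and with $\mu=(q-q^0)\cdot w_j$, to reach $R$ and $q$. At each stage $w$ is an eigenvector of the current stress, and $r\in[\pi/8,3\pi]$. Step 2 does not change $k'-\frac12\tr R'$, so by \eqref{trace} the final energy defect is $k$. Since boosts preserve admissible segments, $P(\alpha,Y,d)$ lies in the hull of finitely many boosts of the two states of Step 1. The bounds on $\hat u,\hat B,\lambda_i$ give \eqref{leaves}.
\end{proof}

We now allow the two plasmas to have different velocities. A state $z\in\cM$ with $\varrho_\pm>0$ determines
\begin{equation}\label{coords}
Z=\frac{\varrho_+}{\theta_+}+\frac{\varrho_-}{\theta_-},\qquad\alpha=\frac{\varrho_+}{\theta_+Z},\qquad u_\pm=\frac{m_\pm}{\varrho_\pm},\qquad Y_\pm=(u_\pm,B,Z^\gamma).
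\end{equation}
The difference
\begin{equation}\label{defect}
z-\alpha P(1,Y_+,0)-(1-\alpha)P(0,Y_-,0)
\end{equation}
has vanishing components $J_\pm$ and $B$. Call its components $E,\sigma,e,Q$ respectively $D,R,k,\tilde Q$, and set $q_\pm=\tilde Q-ku_\pm-Ru_\pm$ and $\pi=\frac47k$. Given $L>0$, let $\cU$ be the set of such states for which $\pi>0$ and
\begin{equation}\label{U}
\begin{gathered}
|D|+|R-\pi I|<\delta_0\pi,\qquad\dist\big((B,Z^\gamma),\R^4\setminus\cY\big)>2C_0\sqrt\pi,\\
|u_\pm|+C_0\Big(2\sqrt\pi+\frac{|D|+|q_\pm|}{\pi}\Big)<L.
\end{gathered}
\end{equation}
This set is bounded and open in $\cM$. The compact set of pure states is
\[
\cK=\{P(\alpha,(u,B,p),0):\ \alpha\in\{0,1\},\ |u|\le L,\ (B,p)\in\overline\cY\},
\]
and $\cU\cap\cK=\emptyset$. There is also a \emph{one-fluid version} of these definitions, in which one of the currents is deleted and $\alpha$ is fixed at $1$ or $0$. The results of this section hold for both versions.

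\begin{lem}\label{lem:inapp}
For $\epsilon>0$ let $\cU_\epsilon=\{z\in\cU:\dist(z,\cK)<\epsilon\}$. Then $\cU\subset\cU_\epsilon^\lc$.
\end{lem}

\begin{proof}
Let $z\in\cU$. For a small $\alpha'>0$ put $\lambda=(\alpha-\alpha')/(1-2\alpha')$, and solve
\[
\lambda(1-\alpha')u_1+(1-\lambda)\alpha'u_0=\alpha u_+,\qquad\lambda\alpha'u_1+(1-\lambda)(1-\alpha')u_0=(1-\alpha)u_-.
\]
With $p=Z^\gamma$, let $P_1=P(1-\alpha',(u_1,B,p),0)$ and $P_0=P(\alpha',(u_0,B,p),0)$. The state $z''=z-\lambda P_1-(1-\lambda)P_0$ has vanishing components $J_\pm$ and $B$, and its electric field is orthogonal to $B$. As $\alpha'\to0$ we have $u_1\to u_+$ and $u_0\to u_-$, and $z''$ tends to \eqref{defect}. So for small $\alpha'$ the states $z_i=P_i+z''$ have the form \eqref{P} and satisfy \eqref{U}. The segment $[z_0,z_1]$ contains $z$. It is admissible, as one sees by taking $n'$ orthogonal to $B$ and $u_1-u_0$, and $n_0=-u_0\cdot n'$. In the one-fluid version this step is omitted.

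Apply Lemma \ref{lem:lam} to $z_0$ and $z_1$. Because of the factors $2$ in \eqref{U}, the resulting states belong to $\cU$ once $\pi'$ is small. Their distance to $\cK$ is $O(\alpha'+\pi')$.
\end{proof}

\subsection{From subsolutions to solutions}
The passage to exact solutions follows the scheme of \cite{MS,Ki,DS1}. We perturb $F$ by pulling it back, which keeps it closed and decomposable. Related devices are used in \cite{FLS1,EPP,GS}.

\begin{prop}\label{prop:ci}
Let $\cO\subset\R^4$ be nonempty, bounded and open, and let $z:\cO\to\cU$ be a continuous solution of \eqref{lin}. Then there are infinitely many measurable $z^\sharp:\cO\to\cK$ such that $z^\sharp-z$, extended by zero, solves \eqref{lin} in $\R^4$. In the two-fluid version they can be chosen so that neither $J_+^\sharp$ nor $J_-^\sharp$ vanishes almost everywhere on any ball in $\cO$.
\end{prop}

\begin{proof}
Let $\cX_0$ be the set of continuous solutions $\cO\to\cU^\lc$ of \eqref{lin} which equal $z$ outside a compact subset of $\cO$. Its weak closure $\cX$ in $L^2(\cO)$ is compact and metrizable. By Lemmas \ref{lem:seg} and \ref{lem:inapp}, $\cU^\lc$ is the increasing union of the relatively open sets $\cU_\epsilon^{(j)}$, for each $\epsilon>0$.

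\emph{Step 1: one oscillation.} Let $z'\in\cX_0$ have the two-form $F$, and suppose that $z'(X_0)=(1-\lambda)z_0+\lambda z_1$ lies on an admissible segment with endpoints in $\cU_\epsilon^{(j)}$. Take $n=\tilde n$, $v$ and $\hat z$ from Lemma \ref{lem:seg}$(ii)$, normalized by $|n|=1$. Let $H$ be a smooth periodic function with mean zero and values in $[-\lambda,1-\lambda]$, which takes the two extreme values outside a small fraction of its period. Let $H_1,H_2$ be periodic with $H_1'=H$ and $H_2'=H_1$. Let $\phi$ be a smooth cutoff, with values in $[0,1]$, which is supported in a small ball about $X_0$ and equals $1$ on most of it.

If $\hat V\in\R^4$ and $\hat V\cdot n=0$, the field
\[
V^i=\textstyle\sum_l\p_l\big(N^{-1}\phi H_1(Nn\cdot X)(\hat V^in^l-\hat V^ln^i)\big)
\]
is divergence free and equals $\phi H(Nn\cdot X)\hat V+O(1/N)$. Here and in the next formula indices run from $0$ to $3$. If $\hat{\mathsf T}$ is a symmetric $4\times4$ matrix with $\hat{\mathsf T}n=0$, the field
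\[
\mathsf T^{ii'}=\textstyle\sum_{k,l}\p_k\p_l\big(N^{-2}\phi H_2(Nn\cdot X)(\hat{\mathsf T}^{ii'}n^kn^l+\hat{\mathsf T}^{kl}n^in^{i'}-\hat{\mathsf T}^{il}n^kn^{i'}-\hat{\mathsf T}^{ki'}n^in^l)\big)
\]
is symmetric and divergence free, and equals $\phi H(Nn\cdot X)\hat{\mathsf T}+O(1/N)$. We perturb $J_+$ and $(e,Q)$ by the first formula. We use the second for the symmetric matrix with first row $J_++J_-$ and spatial block $\sigma$. In the one-fluid version the single current is perturbed as part of this matrix. Finally, we replace $F$ by $\Phi_N^*F$, where
\[
\Phi_N(X)=X+N^{-1}\phi(X)H_1(Nn\cdot X)v.
\]
This form is decomposable, and it is closed, as one sees by mollifying $F$. Moreover,
\[
\Phi_N^*F-F-\phi H(Nn\cdot X)\,n\wedge\iota_vF\to0\quad\text{uniformly as }N\to\infty.
\]
We obtain solutions $z_N$ of \eqref{lin} which converge weakly to $z'$. Take $\hat z$ close to $z_1-z_0$, then the ball small, and then $N$ large. On the ball the values of $z_N$ then lie in $\cM$ and are uniformly close to the compact set $[z_0,z_1]\subset\cU^\lc$. Thus $z_N\in\cX_0$. Also $z_N\in\cU_\epsilon^{(j)}$ on an open subset of the ball whose relative measure is as close to $1$ as we wish.

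\emph{Step 2: iteration.} Given $z'\in\cX_0$, choose $j$ so that the open set $\{z'\in\cU_\epsilon^{(j+1)}\}$ has nearly full measure. By Vitali's theorem, finitely many disjoint balls from Step 1 cover most of it. Perturbing in these balls lowers the index from $j+1$ to $j$ on an open set of nearly full measure. After $j+1$ repetitions we find, in any weak neighborhood of $z'$, an element of $\cX_0$ which takes values in $\cU_\epsilon$ outside a set of measure $\epsilon$.

\emph{Step 3: Baire category.} The $L^2$ norm is lower semicontinuous on $\cX$, so its points of continuity form a residual set. By Step 2, such a point $z^\sharp$ is the weak limit of a sequence $z_i\in\cX_0$ with $\int_\cO\dist(z_i,\cK)\to0$. The norms converge, so the convergence is strong and $z^\sharp\in\cK$ almost everywhere. The equations for $z^\sharp-z$ pass to weak limits.

In the two-fluid version, for each ball in $\cO$ with rational center and radius, the elements of $\cX$ for which $\varrho_+$ and $\varrho_-$ both have positive integral over the ball form an open set containing $\cX_0$. We intersect the residual set with these open dense sets. The result is dense in $\cX$ and does not contain $z$, so it is infinite.
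\end{proof}

\section{The approximate mixing layer}\label{sec:layer}

\subsection{Normalization and ansatz}
We work in the setting of Theorem \ref{thm:main}. The construction is local. Passing to a uniformly accelerated frame preserves \eqref{ent} and the vector $a$, and removes $g$ from \eqref{MHD}. We may thus assume that
\[
g=0,\qquad(t_0,x_0)=(0,0),\qquad\bar u(0,0)=0.
\]
In Sections \ref{sec:layer}--\ref{sec:proof}, the symbols $\nu,G,c_*$ denote values at the origin, and $Z_*=\bar Z(0,0)$. As $c_*>0$, we can set
\begin{equation}\label{omega}
\omega=\frac{G+|G|\nu}{|G|+G\cdot\nu},\qquad\text{so that}\quad\omega\cdot\nu=1,\quad\omega\cdot G=|G|,\quad|\omega|^2=\frac{2|G|}{|G|+G\cdot\nu}.
\end{equation}
Parametrize $\Sigma(0)$ near the origin by $\psi(y')$, with $\psi(0)=0$ and $Z_*\det(\p_1\psi,\p_2\psi,\omega)=1$ at $y'=0$. Define the initial labels by
\[
\bar\eta(0,y)=\psi(y')+r\omega,\qquad y_3=\det(\p_1\psi,\p_2\psi,\omega)\int_0^r\bar Z(0,\psi(y')+r'\omega)\,dr'.
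\]
This map is of the kind considered in Section \ref{sec:lag}, and
\[
Z_0\equiv1,\qquad\p_3\bar\eta(0,0)=\omega.
\]

For a constant $\eps\in(0,\frac12]$ to be fixed below, let
\[
s=t-|y'|^2,\qquad h=cs_+^2,\qquad\tau=s-\eps|y_3|.
\]
Within $\{0<t<T_0\}$, define the turbulent region, the mixing zone and the two outer regions by
\[
\cT=\{\tau>0\},\qquad\cZ=\{|y_3|<h\},\qquad\cO_\pm=\cT\cap\{\pm y_3>h\}.
\]
In $\cT$ we have $|y'|<\sqrt t$ and $|y_3|<t/\eps$. For small $T_0$, $h\le s/4$ in $\cT$, and $\cZ\subset\cT$.

In $\cZ$ put $\zeta=y_3/h$, and define volume fractions, drift velocities and labels by
\begin{equation}\label{profile}
\alpha_\pm=\tfrac12(1\pm\zeta),\qquad w_\pm=\mp h_t\alpha_\mp,\qquad\ell_\pm=\pm h\alpha_\pm^2.
\end{equation}
Outside $\cZ$ put $\alpha_\pm=\one_{\{\pm y_3>0\}}$ and $\ell_\pm=\alpha_\pm y_3$, and keep the formula for $w_\pm$. The functions $\ell_\pm$ are Lipschitz. Direct differentiation gives
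\begin{equation}\label{kin}
\p_3\ell_\pm=\alpha_\pm,\qquad\dt\ell_\pm=-\alpha_\pm w_\pm,\qquad\alpha_+w_++\alpha_-w_-=0.
\end{equation}
With $D_\pm=\dt+w_\pm\p_3$ we also have $D_\pm\zeta=\mp\alpha_\pm h_t/h$ in $\cZ$. Since $h_{tt}=h_t^2/(2h)=2c$,
\begin{equation}\label{fall}
D_\pm w_\pm=\mp2c\quad\text{in }\cZ.
\end{equation}
Let $\bar\theta_\pm$ be the restrictions of $\bar\theta$ to the two sides, and set
\[
\theta_\pm(t,y)=\bar\theta_\pm(y',\ell_\pm),\qquad\mu_\pm=\alpha_\pm\theta_\pm,\qquad\mu_j=\mu_+w_+^j+\mu_-w_-^j\quad(j=0,1,2).
\]
By \eqref{kin},
\begin{equation}\label{mass}
\alpha_\pm D_\pm\theta_\pm=0,\qquad\dt\mu_\pm+\p_3(\mu_\pm w_\pm)=0.
\end{equation}
Outside $\cZ$ we have $\mu_0=\bar\theta$ and $\mu_1=\mu_2=0$.

The mixture as a whole will move by a map $\eta=\bar\eta+\xi$, where $\xi\in C^{1,1}$ vanishes outside $\cT$ and is small in $C^1$. We identify $(t,y)$ with $X=(t,\eta(t,y))$, and put
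\[
Z=\frac1{\det\nabla\eta},\qquad B=Z\,\nabla\eta\,b,\qquad u_\pm=\eta_t+w_\pm\p_3\eta,\qquad Y_\pm=(u_\pm,B,Z^\gamma).
\]
The turbulent pressure is
\begin{equation}\label{pi}
\pi=\pi_0\tau_+^3,\qquad\pi_0=\tfrac4{21}\eps c^2Z_*\Gamma,\qquad\Gamma=\frac{|G|}{Z_*}\Big(1-\frac c{c_*}\Big)>0.
\end{equation}
The approximate subsolution $z^{\rm app}$ is the state $\alpha_+P(1,Y_+,0)+\alpha_-P(0,Y_-,0)$, formed with the local values of $\theta_\pm$, with the following additions:
\begin{equation}\label{add}
\pi I\ \text{ to }\sigma,\qquad\tfrac74\pi\ \text{ to }e,\qquad\tfrac{11}4\pi\eta_t+Z\mathsf q\,\p_3\eta\ \text{ to }Q.
\end{equation}
The scalar $\mathsf q$ is chosen in Section \ref{sec:energy}, and it vanishes outside $\cT$. Thus $z^{\rm app}$ is the pure state $\bar U$ outside $\cT$.

By \eqref{piola} and \eqref{mass}, the currents $J^{\rm app}_\pm=Z\mu_\pm(1,u_\pm)$ are divergence free. By \eqref{kin}, $\alpha_+u_++\alpha_-u_-=\eta_t$, and so $E=B\times\eta_t$. Hence $F$ is the pullback of the closed form $\iota_b(dy_1\wedge dy_2\wedge dy_3)$ by the $C^1$ map $X\mapsto y$, and $dF=0$.

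The momentum and energy equations have residuals, which we write as $Z\cR^m$ and $Z\cR^e$. They can be computed pointwise. Indeed, $z^{\rm app}$ is bounded, it is locally Lipschitz away from $\{y_3=0,\ s\le0\}$, and it is the weak solution $\bar U$ near $\{y_3=0,\ s<0\}$. The remaining set $\{y_3=s=0\}$ has codimension two, so a cutoff argument shows that it makes no contribution. From \eqref{piola}, \eqref{DW} and \eqref{mass},
\begin{equation}\label{Rm}
\cR^m=\cI\eta-\Div DW(y,\nabla\eta)+(\cof\nabla\eta)\nabla\pi,
\end{equation}
where
\[
\cI\eta:=\sum_\pm\mu_\pm D_\pm u_\pm=\mu_0\eta_{tt}+2\mu_1\p_3\eta_t+\dt\mu_1\,\p_3\eta+\p_3(\mu_2\p_3\eta).
\]
In the variables $(t,y)$ the energy density is $\frac12\sum\mu_\pm|u_\pm|^2+W+\frac74\pi\det\nabla\eta$. The energy flux is $(\frac12\sum\mu_\pm w_\pm|u_\pm|^2+\mathsf q)e_3+(\pi\cof\nabla\eta-DW)^T\eta_t$. Therefore
\begin{equation}\label{Re}
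\cR^e=\eta_t\cdot\cR^m+\sum_\pm\mu_\pm w_\pm\,\p_3\eta\cdot D_\pm u_\pm+\frac{7\pi_t}{4Z}+\frac{11}4\pi\,\dt\det\nabla\eta+\p_3\mathsf q.
\end{equation}

\subsection{The momentum balance}
Let $c_1^\pm,c_2^\pm,c_3^\pm>0$ be the square roots of the eigenvalues of $\bA^{33}/\bar\theta_\pm$ at the origin. These are the slow, Alfv\'en and fast speeds in the normal direction. Call a function \emph{negligible} if it vanishes outside $\cT$, is $o(s)$ in $\cZ$ and $o(\tau^2)$ in $\cO_\pm$, and is continuous away from the hypersurfaces
\begin{equation}\label{fronts}
y_3=0,\qquad|y_3|=h,\qquad\pm y_3=c_j^\pm s.
\end{equation}

\begin{prop}\label{prop:mom}
There are $\eps\in(0,\frac12]$, with $\eps c_j^\pm\le\frac12$, and a displacement $\xi\in C^{1,1}$, vanishing outside $\cT$, such that $\cR^m$ is negligible. Moreover $\xi$ is $C^2$ away from \eqref{fronts}, and in $\cT$
\begin{equation}\label{xi}
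|\xi|\ls\tau^3,\qquad|\nabla_{t,y}\xi|\ls\tau^2,\qquad|\dt\nabla_{t,y}\xi|\ls\tau,\qquad|\nabla^2\xi|\ls\tau+\one_\cZ.
\end{equation}
\end{prop}

\begin{proof}
We use $(s,y)$ as independent variables. Then $\dt$ becomes $\p_s$, and $\p_\beta$ becomes $\p_\beta-2y_\beta\p_s$. Write $f\in\cS_j$ if $f$ vanishes outside $\cZ$ and $f=s^j\tilde f(s,y',\zeta)$ on each half $\pm\zeta\in[0,1]$, with $\tilde f$ of class $C^3$ up to $s=0$. For such a function, $\p_3$ costs a factor $s^{-2}$, $\dt$ costs $s^{-1}$, and a horizontal derivative at fixed $t$ costs $1+|y'|/s$. From \eqref{profile} we have $\mu_0-\bar\theta\in\cS_0$, $\mu_1\in\cS_1$ and $\mu_2\in\cS_2$. Since $\bar\eta$ and $\bar\theta$ are $C^7$ on each side,
\[
f_0:=\cI\bar\eta-\bar\theta\bar\eta_{tt}\in\cS_0,\qquad\int f_0\,dy_3=s^2F_0(y')+O(s^3),
\]
with $F_0\in C^3$. The linearized operator is $\cL\xi=\bar\theta\xi_{tt}-\p_k(\bA^{kl}\p_l\xi)$, which we always apply separately on the two sides of $\{y_3=0\}$. We construct $\xi$ as a sum $\xi_0+\xi_\inn+\xi_1+\xi_2$.

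\emph{Step 1: the leading waves.} Keep the terms of $\cL$ which are of second order in $(s,y_3)$, and freeze their coefficients at $s=y_3=0$. This gives
\[
\cL_0=A^0_\pm\p_s^2+A^1\p_s\p_3-A\p_3^2,
\]
where
\[
A^0_\pm=\bar\theta_\pm I-4y_\beta y_{\beta'}\bA^{\beta\beta'},\qquad A^1=2y_\beta(\bA^{\beta3}+\bA^{3\beta}),\qquad A=\bA^{33}
\]
are symmetric matrices depending on $y'$. By Proposition \ref{prop:A}, Lemma \ref{lem:wave0} applies. With the matrices $\Lambda_\pm(y')$ of that lemma, set
\[
\xi_0=(sI-|y_3|\Lambda_\pm)_+^3\,\mathbf r(y'),\qquad\mathbf r=-\tfrac13(\Lambda_++\Lambda_-)^{-1}A^{-1}F_0.
\]
Then $\xi_0$ is $C^{2,1}$ on each side and homogeneous of degree three in $(s,y_3)$, and
\[
\cL_0\xi_0=0,\qquad\jump{\xi_0}=0,\qquad\jump{\p_3\xi_0}=s_+^2A^{-1}F_0.
\]
Let $V\ge1$ bound the eigenvalues of $\Lambda_\pm^{-1}$ for small $y'$, and fix $\eps=1/(2V)$. Then $\xi_0$ vanishes outside $\{|y_3|<Vs\}$, a region in which $\tau\ge s/2$. Also
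\begin{equation}\label{xi0tt}
\dt^2\xi_0=6s\mathbf r+O(s^2)\quad\text{in }\cZ.
\end{equation}

\emph{Step 2: the strain inside the layer.} Let $f=f_0+6s(\mu_0-\bar\theta)\mathbf r\in\cS_0$. On each half of $\cZ$ solve
\[
\bA^{33}|_{y_3=0}\,\p_3^2\xi_\inn=f,\qquad\xi_\inn=\p_3\xi_\inn=0\ \text{ at }y_3=\pm h,
\]
and extend $\xi_\inn$ by zero. Here the coefficient is not frozen in $s$. Then $\xi_\inn\in\cS_4$, and it is $C^{1,1}$ on each side of $\{y_3=0\}$. Counting derivatives as above,
\begin{equation}\label{inner}
\cL\xi_\inn=-f+O(|y'|s+s^2)=-f+o(s)\quad\text{in }\cZ.
\end{equation}
We have $\jump{\p_3\xi_\inn}=-(\bA^{33}|_{y_3=0})^{-1}\int f\,dy_3$, whose term of order $s^2$ cancels $\jump{\p_3\xi_0}$. So there are $C^2$ functions $k_1,k_2$ of $(s,y')$ such that, for $s\ge0$,
\begin{equation}\label{mismatch}
\jump{\xi_0+\xi_\inn}=s^4k_1,\qquad\jump{\p_3(\xi_0+\xi_\inn)}=s^3k_2.
\end{equation}

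\emph{Step 3: the waves of the next order.} In $(\cL-\cL_0)\xi_0$, expand the coefficients about $s=y_3=0$. Terms with two derivatives in $(s,y_3)$ have coefficients which vanish there, and we keep their linear parts. In terms with exactly one such derivative we freeze the coefficients. Terms with none are $O(s^3)$. This gives
\[
\cL\xi_0=f_*(y';s,y_3)+O(s^3),
\]
where $f_*$ is homogeneous of degree two in $(s,y_3)$. Both terms vanish outside $\{|y_3|<Vs\}$. As $\xi_0\in C^{2,1}$, the function $f_*$ is locally Lipschitz in all variables on each side. By homogeneity, replacing $y'$ by $0$ changes it by $O(|y'|s^2)$. Next, $\nabla\pi=3\pi_0\tau_+^2(-2y',\mp\eps)$ for $\pm y_3>0$. Hence
\begin{equation}\label{f1}
\cL\xi_0+(\cof\nabla\bar\eta)\nabla\pi=f_1(s,y_3)+o(\tau^2).
\end{equation}
On each side, $f_1$ is locally Lipschitz and homogeneous of degree two, and it is a constant vector times $\tau_+^2$ where $|y_3|\ge Vs$.

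Diagonalize $A(0)$ and apply Lemma \ref{lem:wave1}. We obtain $\xi_1(s,y_3)$, zero for $s\le0$, with
\[
\bar\theta_\pm(0)\p_s^2\xi_1-A(0)\p_3^2\xi_1=-f_1,\qquad\jump{\xi_1}=-s^4k_1(0),\qquad\jump{\p_3\xi_1}=-s^3k_2(0).
\]
Since $c_j^\pm\le V<1/\eps$, the equation has a solution in $\{\pm y_3>Vs\}$ which is a constant vector times $\tau_+^4$. By finite speed of propagation $\xi_1$ equals it there. With homogeneity this gives $|\nabla_{t,y}^j\xi_1|\ls\tau_+^{4-j}$ for $j\le2$, and so
\begin{equation}\label{Lxi1}
\cL\xi_1=-f_1+o(\tau^2).
\end{equation}

\emph{Step 4: matching.} Let $\phi\in C_c^\infty(-1,1)$ equal $1$ on $[-\frac12,\frac12]$, and set
\[
\xi_2=-\one_{\{y_3>0,\,s>0\}}\,\phi(y_3/s)\big(s^4(k_1-k_1(0))+y_3s^3(k_2-k_2(0))\big).
\]
Then $\nabla_{t,y}^j\xi_2=o(\tau^{4-j})$ for $j\le2$. By \eqref{mismatch}, the sum $\xi$ satisfies $\jump\xi=\jump{\p_3\xi}=0$. Thus $\xi\in C^{1,1}$, and \eqref{xi} holds.

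\emph{Step 5: the residual.} By \eqref{lag}, \eqref{Rm} and Taylor's formula,
\[
\cR^m=f_0+(\cI\xi-\bar\theta\xi_{tt})+\cL\xi+(\cof\nabla\bar\eta)\nabla\pi+O\big(|\nabla\xi|(|\nabla^2\xi|+|\nabla\xi|+|\nabla\pi|)\big).
\]
The last term is $O(s^2)$ in $\cZ$ and $O(\tau^3)$ in $\cO_\pm$. The second term vanishes outside $\cZ$. In $\cZ$ it equals $6s(\mu_0-\bar\theta)\mathbf r+O(s^2)$, by \eqref{xi}, \eqref{xi0tt} and the bound $\dt^2(\xi-\xi_0)=O(s^2)$. Now \eqref{inner}, \eqref{f1} and \eqref{Lxi1} show that $\cR^m$ is negligible.
\end{proof}

\subsection{The energy balance}\label{sec:energy}
The next computation explains the choice of $\Gamma$ and $\pi_0$ in \eqref{pi}.

\begin{prop}\label{prop:en}
The function
\[
\mathsf q=\int_{-\infty}^{y_3}\Big(\Gamma h_t\alpha_+\alpha_--\frac{7\pi_t}{4Z_*}\Big)dy_3
\]
satisfies $|\mathsf q|\ls\pi$. With this choice $\cR^e$ is negligible.
\end{prop}

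\begin{proof}
For $s>0$,
\[
\int_\R h_t\alpha_+\alpha_-\,dy_3=\tfrac13hh_t=\tfrac23c^2s^3,\qquad\int_\R\pi_t\,dy_3=\frac{2\pi_0s^3}{\eps}.
\]
By \eqref{pi}, the integrand defining $\mathsf q$ has integral zero over $\R$. Hence $\mathsf q=\pm7\pi/(4\eps Z_*)$ for $\pm y_3>h$, and $\mathsf q=O(s^3)$ in $\cZ$.

In $\cZ$ we have $w_\pm=O(s)$. By \eqref{xi}, $\p_3\eta=\omega+o(1)$ and $\eta_{tt}=a(0,0)+o(1)$, and all second derivatives of $\eta$ are bounded. So \eqref{fall} gives
\[
D_\pm u_\pm=\eta_{tt}+2w_\pm\p_3\eta_t+w_\pm^2\p_3^2\eta+(D_\pm w_\pm)\p_3\eta=a(0,0)\mp2c\omega+o(1).
\]
Since $\mu_\pm w_\pm=\mp\theta_\pm h_t\alpha_+\alpha_-$ and $Z_*\theta_\pm=\bar\rho_\pm(0,0)+o(1)$, we obtain
\begin{align*}
\sum_\pm\mu_\pm w_\pm\,\p_3\eta\cdot D_\pm u_\pm&=-\frac{h_t\alpha_+\alpha_-}{Z_*}\Big(\omega\cdot G-2c|\omega|^2(\bar\rho_++\bar\rho_-)(0,0)\Big)+o(s)\\
&=-\Gamma h_t\alpha_+\alpha_-+o(s),
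\end{align*}
where \eqref{cstar} and \eqref{omega} were used. The sum vanishes outside $\cZ$. Insert this in \eqref{Re}, and use $Z=Z_*+o(1)$, $\pi_t=O(\tau^2)$ and Proposition \ref{prop:mom}.
\end{proof}

\section{The exact subsolution}\label{sec:exact}

We return to the Eulerian variables and work in the convex set $\cN=\{0<t<T_0,\ |x|<C\sqrt{T_0}\}$. Here $C$ is so large that $\cT$ stays away from the lateral boundary. The functions $s,y_3,h$ are $C^1$ in $X$. Since $\eta_t=0$ and $\p_3\eta\cdot\nu=1$ at the origin,
\begin{equation}\label{diffs}
ds=dt+o(1),\qquad dy_3=\nu\cdot dx+o(1),\qquad dh=o(1)\quad\text{in }\cN.
\end{equation}
The correction of the residuals has to keep $\sigma$ symmetric, and it must not change a current where the corresponding plasma is absent or rare.

\begin{lem}\label{lem:corr}
For small $T_0$ there is a solution $z$ of \eqref{lin} in $\cN$ such that $z-z^{\rm app}$ is continuous, vanishes outside $\cT$, and is $o(\tau^3)$ in $\cT$. Moreover $z$ and $z^{\rm app}$ have the same $B$ and $E$, and $J_\pm=J_\pm^{\rm app}$ outside $\cO_\pm$.
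\end{lem}

\begin{proof}
For a constant $v\in\R^4\setminus\{0\}$ and a bounded function $f$ vanishing outside $\cT$, let
\[
I_vf(X)=\int_0^\infty f(X-rv)\,dr,\qquad X\in\cN.
\]
Then $\Div_X(I_vf\,v)=f$ and $\Div_X(I_vf\,v\otimes v)=fv$.

\emph{Step 1: moving the residuals out of $\cZ$.} Choose a basis $v_1,v_2,v_3$ of purely spatial vectors with $v_i\cdot\nu=1$, and write $Z\cR^m\one_\cZ=\sum f_iv_i$. By \eqref{diffs}, along a line in the direction $v_i$ the function $y_3$ increases at rate $1+o(1)$, while $s$ and $h$ change at rate $o(1)$. If the line passes through a point with $|y_3|\le s$, it meets $\cZ$ in an interval of length $O(s^2)$, on which the values of $s$ are comparable with the value at that point. Thus $I_{v_i}f_i=o(s^3)$ on $\{|y_3|\le s\}$. This function is continuous by dominated convergence, since the lines are transversal to the discontinuities of $f_i$.

With the cutoff $\phi$ of Section \ref{sec:layer}, and for $s>0$, subtract
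\[
\phi(y_3/s)\sum_iI_{v_i}f_i\,v_i\otimes v_i\ \text{ from }\sigma,\qquad\phi(y_3/s)I_{v_1}(Z\cR^e\one_\cZ)v_1\ \text{ from }Q.
\]
This removes both residuals in $\cZ$. The new errors come from differentiating the cutoff. They are continuous, of size $o(s^2)$, and supported in $\{s/2\le|y_3|\le s\}$. The remaining residuals $f^m,f^e$ are therefore negligible and vanish in $\cZ$.

\emph{Step 2: the outer regions.} Choose a basis $v_0,\dots,v_3$ of $\R^4$ with $v_i=(1,v_i')$ and $0<v_i'\cdot\nu<\frac12\min_jc_j^+$. By \eqref{diffs}, along these directions $y_3-h$ increases, $\tau$ increases at rate at least $\frac12$, and $y_3-c_j^+s$ decreases strictly. Let $f$ be negligible and vanish outside $\cO_+$. It follows that $I_{v_i}f$ vanishes outside $\cO_+$, is $o(\tau^3)$, and is continuous.

Write $(0,f^m)\one_{\cO_+}=\sum f_iv_i$ and put $\mathsf T=\sum I_{v_i}f_i\,v_i\otimes v_i$. This is a symmetric $4\times4$ matrix with $\Div_X\mathsf T=(0,f^m)\one_{\cO_+}$. Subtract its first row, which is divergence free, from $J_+$, and subtract its spatial block from $\sigma$. Subtract $I_{v_0}(f^e\one_{\cO_+})v_0$ from $(e,Q)$. The region $\cO_-$ is treated in the same way, with $-\nu$ and $J_-$ in place of $\nu$ and $J_+$.
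\end{proof}

Proposition \ref{prop:ci} requires constant entropies. Let $S_\pm=-\gamma\log\theta_\pm$. These functions are Lipschitz in $\cN$.

\begin{lem}\label{lem:ent}
For small $T_0$ there are measurable functions $\tilde S_\pm$ on $\cN$ with $0\le\tilde S_\pm-S_\pm\le2\tau_+^4$, such that $\tilde S_\pm$ is locally constant on an open subset of full measure in $\cZ\cup\cO_\pm$, and
\begin{equation}\label{entsub}
\Div_X(\chi(\tilde S_\pm)J_\pm)\ge0\quad\text{in }\cN
\end{equation}
for every continuous nondecreasing $\chi$. If $S_\pm$ are constant, one can take $\tilde S_\pm=S_\pm$, and then equality holds.
\end{lem}

\begin{proof}
The last statement is immediate from $\Div_XJ_\pm=0$. In general, \eqref{mass} and Lemma \ref{lem:corr} show that $J_\pm\cdot\nabla_XS_\pm$ is $o(\tau^3)$ in $\cO_\pm$ and zero elsewhere. In $\cO_\pm$ the density $\varrho_\pm$ is bounded below. In $\cT$ we have $J_\pm\cdot\nabla_X\tau=(1+o(1))\varrho_\pm$. Hence the Lipschitz functions $S_\pm'=S_\pm+\tau_+^4$ satisfy
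\begin{equation}\label{mono}
J_\pm\cdot\nabla_XS'_\pm\ge\varrho_\pm\tau_+^3,\qquad J_\pm\cdot\nabla_X\tau_+\ge0\quad\text{almost everywhere in }\cN.
\end{equation}
In particular, the level sets of $S_\pm'$ and of $\tau$ have measure zero in $\cZ\cup\cO_\pm$.

For $r>0$, let $\Delta(r)$ be the largest integer power of $2$ not exceeding $r^4$. Let $\Pi(S,r)$ be the smallest integer multiple of $\Delta(r)$ which is at least $S$, and put $\Pi(S,r)=S$ for $r\le0$. Since dyadic grids are nested, $\Pi$ is nondecreasing in each variable. Set $\tilde S_\pm=\Pi(S'_\pm,\tau_+)$. The stated bound holds. Also $\tilde S_\pm$ is locally constant wherever $\tau>0$, $\tau^4$ is not a power of $2$, and $S'_\pm\notin\Delta(\tau)\mathbb Z$.

Let $\chi_N$ be mollifications of $\chi\circ\Pi$ in both variables. They are nondecreasing in each variable, so $\Div_X(\chi_N(S'_\pm,\tau_+)J_\pm)\ge0$ by \eqref{mono}. For almost every $X$ with $J_\pm(X)\ne0$, the point $(S'_\pm,\tau_+)(X)$ is a point of continuity of $\chi\circ\Pi$. Dominated convergence gives \eqref{entsub}.
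\end{proof}

\section{Non-uniqueness}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Denote by $c'$ the constant $c$ in the statement, and carry out Sections \ref{sec:layer} and \ref{sec:exact} with some $c\in(c',c_*)$. Let $z$ and $\tilde S_\pm$ be given by Lemmas \ref{lem:corr} and \ref{lem:ent}, and put $\tilde\theta_\pm=\exp(-\tilde S_\pm/\gamma)$. Up to a null set, $\cT$ is a countable disjoint union of open cells. Each cell either lies in $\cZ$, with both $\tilde\theta_\pm$ constant on it, or lies in one of the sets $\cO_\pm$, with the corresponding $\tilde\theta_\pm$ constant on it. We use the two-fluid version of Section \ref{sec:ci} in the first case and the one-fluid version in the second. Take for $\Theta$ a fixed compact neighborhood of $\bar\theta_\pm(0)$, and for $\cY$ a small ball about $(\bar B,\bar p)(0,0)$.

We check that $z$, which is continuous in $\cT$, takes values in $\cU$ on every cell. Consider first $z^{\rm app}$ with the parameters $\theta_\pm$. By \eqref{add} and Proposition \ref{prop:en}, the quantities defined by \eqref{coords} and \eqref{defect} are
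\[
D=0,\qquad R=\pi I,\qquad k=\tfrac74\pi,\qquad q_\pm=\big(Z\mathsf q-\tfrac{11}4\pi w_\pm\big)\p_3\eta=O(\pi).
\]
Passing from $z^{\rm app}$ to $z$ changes all of these, and also $\alpha,Z,u_\pm$, by $o(\pi)$. Here it matters that the currents are altered only in $\cO_\pm$, where the density is bounded below. Replacing $\theta_\pm$ by $\tilde\theta_\pm$ leaves $u_\pm$ unchanged, and it changes the other quantities by $O(\tau^4)=o(\pi)$. Therefore, uniformly on all cells,
\[
|D|+|R-\pi I|+|k-\tfrac74\pi|=o(\pi),\qquad q_\pm=O(\pi),\qquad|u_\pm|+|(B,Z^\gamma)-(\bar B,\bar p)(0,0)|=o(1).
\]
So \eqref{U} holds if we first take $L$ large and then $T_0$ small.

Apply Proposition \ref{prop:ci} on each cell, and keep $z$ outside $\cT$. The perturbations are uniformly bounded and live on disjoint sets, so their sum solves \eqref{lin}. We obtain a bounded solution $z^\sharp$ of \eqref{lin} in $\cN$ which is a pure state almost everywhere. It defines a weak solution $U$ of \eqref{MHD}--\eqref{const}, with $\rho$ and $p$ bounded below. At almost every point exactly one of $J^\sharp_\pm$ is nonzero, and there $S=\tilde S_\pm$. Thus
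\[
\rho\chi(S)(1,u)=\sum_\pm\chi(\tilde S_\pm)J_\pm+\sum_\pm\chi(\tilde S_\pm)(J^\sharp_\pm-J_\pm).
\]
The second sum is divergence free. Indeed, on each cell it is a combination, with constant coefficients, of fields whose extensions by zero are divergence free. So \eqref{ent} follows from \eqref{entsub}, with equality if $S_\pm$ are constant.

We have $U=\bar U$ outside $\cT$, and we extend $U$ by $\bar U$ to the whole slab and to earlier times. The measure of the time slices of $\cT$ tends to zero as $t\to t_0$, so $U$ attains the values $\bar U(t_0)$ strongly in $L^1$. Hence $U$ is an entropy solution with data $\bar U(0)$. Varying the choice on one cell gives infinitely many solutions.

Property $(i)$ follows from the shape of $\cT$, and $(ii)$ holds if $\cY$ and $T_0$ are small. For $(iii)$, use the normalization $t_0=0$ and suppose that $|x-x(t)|<c't^2$. By \eqref{xi}, $\eta(t,0)=x(t)+O(t^3)$. The label of $x$ therefore satisfies $|y|=O(t^2)$ and $y_3=\nu\cdot(x-x(t))+o(t^2)$. Hence $s=t+O(t^4)$ and $|y_3|<cs^2$, that is, $(t,x)\in\cZ$. Every nonempty open subset of $\cZ$ contains a ball lying in one cell. In that ball each of $J_\pm^\sharp$ is nonzero on a set of positive measure. On this set $\rho=\tilde\theta_\pm p^{1/\gamma}$, which is within $\delta$ of $\bar\rho_\pm(t_0,x_0)$ if $\cY$ and $T_0$ are small.
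\end{proof}

\section{Weak-strong uniqueness}\label{sec:uniq}

In this section $U$ and $\bar U$ are as in Theorem \ref{thm:uniq}, and $v=u-\bar u$. The variable $\theta$ ranges over a compact interval in $(0,\infty)$ containing its values for $U$, $U_0$ and $\bar U$. Let
\[
H(Z)=\frac{Z^\gamma}{\gamma-1},\qquad H(Z|\bar Z)=H(Z)-H(\bar Z)-H'(\bar Z)(Z-\bar Z).
\]
For a function $\Psi(t,x,\theta)\ge0$, define
\[
\cE(t)=\int_\Omega\Big(\tfrac12\rho|v|^2+H(Z|\bar Z)+\tfrac12|B-\bar B|^2+Z\Psi(t,x,\theta)\Big)dx,
\]
where $\cE(0)$ is computed from $U_0$. The first three terms form a relative energy in the sense of \cite{Da,Di}. The last is analogous to the available potential energy of a stratified fluid \cite{HM}. Derivatives of $\Psi$ in $(t,x)$ are taken at fixed $\theta$.

\begin{lem}\label{lem:rel}
Suppose that $\Psi$ and $\p_\theta\Psi$ are Lipschitz and that $\Psi-\theta\p_\theta\Psi\le H'(\bar Z)$. Then for almost every $t$,
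\begin{equation}\label{rel}
\cE(t)\le\cE(0)+C\int_0^t\cE+\int_0^t\!\!\int_\Omega Z\Big(D_t\Psi+v\cdot\big(\nabla\Psi-(\theta-\bar\theta)a\big)\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $\lambda=1/\theta=\exp(S/\gamma)$, which ranges over an interval $[\lambda_0,\lambda_1]$, and let $\Phi(t,x,\lambda)=\lambda(H'(\bar Z)-\Psi)$. By hypothesis $\p_\lambda\Phi\ge0$. We have
\[
\Phi(t,x,\lambda)=\Phi(t,x,\lambda_0)+\int_{\lambda_0}^{\lambda_1}\p_\lambda\Phi(t,x,k)\one_{\{\lambda>k\}}\,dk.
\]
By approximation, \eqref{ent} holds for $\chi=\one_{\{\lambda>k\}}$. Test it with $\p_\lambda\Phi(t,x,k)$ times a cutoff in time, and integrate in $k$. Test the mass equation in the same way with $\Phi(t,x,\lambda_0)$. As $\rho\lambda=Z$, we find
\begin{equation}\label{chain}
\Big[\int_\Omega Z(\Psi-H'(\bar Z))\Big]_0^t\le\int_0^t\!\!\int_\Omega Z(D_t+v\cdot\nabla)(\Psi-H'(\bar Z)).
\end{equation}
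The fields $\bar u,\bar B,\bar p$ are Lipschitz in all of $[0,T]\times\overline\Omega$, and $\bar u=0$ on $\p\Omega$. We may therefore test the equations for the energy, momentum, mass and magnetic field with $1$, $-\bar u$, $\frac12|\bar u|^2$ and $-\bar B$, respectively. Add the results to \eqref{chain}, together with the increment of $\int(\bar p+\frac12|\bar B|^2)$. Use
\[
D_t\bar Z=-\bar Z\Div\bar u,\qquad D_t\bar B=\bar B\cdot\nabla\bar u-\bar B\Div\bar u,\qquad\int_\Omega B\cdot\nabla(\bar u\cdot\bar B)=0.
\]
With $B'=B-\bar B$, this gives
\begin{align*}
\cE(t)-\cE(0)\le{}&\int_0^t\!\!\int_\Omega\Big((B'\otimes B'-\rho v\otimes v):\nabla\bar u-\big((\gamma-1)H(Z|\bar Z)+\tfrac12|B'|^2\big)\Div\bar u\Big)\\
&+\int_0^t\!\!\int_\Omega\Big(v\cdot\Big(\curl\bar B\times B-\frac Z{\bar Z}\nabla\bar p-\rho a\Big)+Z(D_t\Psi+v\cdot\nabla\Psi)\Big).
\end{align*}
The first line is bounded by $C\int_0^t\cE$. By \eqref{force},
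\[
\curl\bar B\times B-\frac Z{\bar Z}\nabla\bar p-\rho a=-Z(\theta-\bar\theta)a+O(|B'|+|Z-\bar Z|),
\]
and \eqref{rel} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniq}]
We first construct $\Psi$. Let $\one_+$ be the indicator function of $\Omega_+(t)$. We extend a function on $\Sigma$ to $[0,T]\times\overline\Omega$ by making it constant on the images of vertical lines under the flow of $\bar u$. This extension commutes with $D_t$. Extend $\jump{\bar\theta}$ in this way. It is bounded away from zero, and $\bar\theta-\jump{\bar\theta}\one_+$ is Lipschitz. Hence
\[
r(t,x,\theta)=\one_++\frac{\theta-\bar\theta}{\jump{\bar\theta}}
\]
is Lipschitz, and $D_tr=0$. Fix a smooth $\phi:\R\to[0,1]$ with $\phi=0$ on $(-\infty,\frac13]$ and $\phi=1$ on $[\frac23,\infty)$. Then
\begin{equation}\label{phi}
|\phi'(r)|+|r-\phi(r)|\ls|r(1-r)|.
\end{equation}
For a small $\delta>0$, let $\mathsf d(0,\cdot)$ be the signed distance to $\Sigma(0)$, positive in $\Omega_+(0)$ and truncated at $\pm\delta$. Extend it by $D_t\mathsf d=0$. By Proposition \ref{prop:jump}, the flow of $\bar u$ is $C^{1,1}$. Thus $\nabla\mathsf d$ is Lipschitz on $\{|\mathsf d|<\delta\}$, where $|\mathsf d|$ is comparable with the distance to $\Sigma(t)$. On $\Sigma$ we have $\nabla\mathsf d=|\nabla\mathsf d|\nu\ne0$.

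In case $(i)$, let $\hat\kappa$ be the extension of $\kappa/(\bar Z|\nabla\mathsf d|)$. In case $(ii)$, let $\hat\kappa=1$. In both cases $\hat\kappa\ge0$ is Lipschitz and independent of $\delta$, and $D_t\hat\kappa\le C\hat\kappa$. Set
\begin{align*}
\Psi&=(\one_+-\phi(r))(\hat\kappa\,\mathsf d+\mathsf d|\mathsf d|)+\delta r^2(1-r)^2\\
&=|\one_+-\phi(r)|(\hat\kappa|\mathsf d|+\mathsf d^2)+\delta r^2(1-r)^2.
\end{align*}
Since $\mathsf d=0$ on $\Sigma$, the functions $\Psi$ and $\p_\theta\Psi$ are Lipschitz. They are $O(\delta)$, so Lemma \ref{lem:rel} applies when $\delta$ is small. We fix such a $\delta$ and let constants depend on it. Then
\begin{equation}\label{Psi}
D_t\Psi\le C\Psi,\qquad\Psi\ls|\theta-\bar\theta|^2\ls|\one_+-\phi(r)|+\Psi.
\end{equation}
By \eqref{phi}, we also have
\begin{equation}\label{gradPsi}
\nabla\Psi-(\theta-\bar\theta)a=(\one_+-\phi(r))\big(\hat\kappa\nabla\mathsf d+\jump{\bar\theta}a\big)+O(\sqrt\Psi).
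\end{equation}

$(i)$ By Proposition \ref{prop:jump}, $\jump{\bar\theta}a=G/\bar Z=-\kappa\nu/\bar Z=-\hat\kappa\nabla\mathsf d$ on $\Sigma$. Hence $\hat\kappa\nabla\mathsf d+\jump{\bar\theta}a=O(|\mathsf d|)$, and the right side of \eqref{gradPsi} is $O(\sqrt\Psi)$. By \eqref{rel}, \eqref{Psi} and Gronwall's lemma,
\[
\cE(t)\ls\cE(0)\ls\norm{U_0-\bar U(0)}_{L^2}^2.
\]
This controls $u$, $B$ and $p$. For $0<l<\delta$, splitting $\Omega$ at $|\mathsf d|=l$ gives $\int|\one_+-\phi(r)|\ls l+l^{-2}\cE$. As $\cE$ is bounded, this integral is $O(\cE^{1/3})$. By \eqref{Psi}, $\norm{\rho-\bar\rho}_{L^2}^2\ls\cE^{1/3}$, which proves \eqref{stab}.

$(ii)$ Now $\hat\kappa=1$, and the same splitting gives $\int|\one_+-\phi(r)|\ls\cE^{1/2}$. The right side of \eqref{gradPsi} is therefore $O(\cE^{1/4})$ in $L^2(\Omega)$. Since $\cE(0)=0$, \eqref{rel} yields $\cE(t)\ls\int_0^t\cE^{3/4}$, and so $\cE(t)\ls t^4$. Together with $\norm{\rho-\bar\rho}_{L^2}^2\ls\cE^{1/2}$, this proves \eqref{upper}.
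\end{proof}

\appendix

\section{Perturbing the initial data}\label{app:data}

The data in \cite[Theorem 2.1]{WX} are an initial diffeomorphism $\eta_0$, and a density, velocity, magnetic field and pressure on the reference domains $\{\pm y_3>0\}\cap\Omega$. The hypotheses are as follows. One has $\jump{\eta_0}=\jump{\p_3\eta_0}=0$, and $\eta_0$ preserves the walls. The density, the pressure and $|\det\nabla\eta_0|$ are bounded below. The magnetic field is divergence free, has continuous normal component, and is transversal to the interface and to the walls. Finally, the jump conditions \eqref{RH} and the condition $u=0$ on the walls hold at $t=0$, together with their formal time derivatives up to order $m-1$. For $m\ge4$ the theorem gives a local solution which is $H^m$ in space-time on each side. Taking $m=11$, every element of $\mathcal D$ generates a contact discontinuity.

\begin{proof}[Proof of Corollary \ref{cor:gen}]
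By \eqref{G}, the values of $c_*$ on $\Sigma(0)$ depend continuously on the data in the piecewise $C^1$ topology. This gives openness. The last assertion follows from Theorem \ref{thm:main} with $t_0=0$, whose proof applies for every sufficiently small $T_0$. It remains to prove density.

Fix an element of $\mathcal D$ with $c_*\equiv0$ on $\Sigma(0)$. After a reflection of $y_1$ we may assume $\det\nabla\eta_0>0$. Define $Z_0,b,\bar\theta$ by \eqref{frozen}, and keep them fixed. On each side consider solutions of \eqref{lag} which are formal power series in $(t,y_3)$, with coefficients smooth in $y'\in\mathbb T^2$. The coefficients of $\eta_{tt}$ and of $\p_3^2\eta$ in \eqref{lag} are both invertible, the latter by Proposition \ref{prop:A}. A formal solution is therefore determined uniquely by prescribing either $(\eta,\eta_t)$ at $t=0$, or $(\eta,\p_3\eta)$ at $y_3=0$. The compatibility conditions of all orders on the interface hold exactly when the two formal solutions have the same $(\eta,\p_3\eta)$ at $y_3=0$. One implication is \cite[Lemma 3.1]{WX}. The other holds because $p$ and $B$ are functions of $\nabla\eta$, $Z_0$ and $b$.

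Choose a point of $\Sigma(0)$ at which $\jump{\bar\rho}\ne0$, and a nonzero tangent vector $\mathbf t$ there. On both sides add $\lambda t^2\mathbf t$ to $\eta|_{y_3=0}$, and leave $\p_3\eta|_{y_3=0}$ unchanged. The new formal solutions give new Taylor series in $y_3$ for $(\eta,\eta_t)|_{t=0}$. Each coefficient converges to the original one in $C^\infty(\mathbb T^2)$ as $\lambda\to0$.

By Borel's lemma, these series are realized by piecewise smooth functions $(\eta_0^\lambda,\eta_1^\lambda)$ which agree with the original data near the walls. They can be chosen to converge to the original data in piecewise $C^{m+1}$. Indeed, the terms of order higher than $m+1$ in Borel's construction can be made arbitrarily small in that norm. Take $\eta_1^\lambda$ as the initial velocity, and define the initial pressure, density and magnetic field from $\eta^\lambda_0$ by \eqref{frozen}. For small $\lambda$ the new data belong to $\mathcal D$. The surface $\Sigma(0)$ and the traces of the density are unchanged, while $G$ becomes $G+2\lambda\jump{\bar\rho}\mathbf t$. For $\lambda\ne0$ this vector is not normal at the chosen point, so $c_*>0$ there.
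\end{proof}

\section{One-dimensional waves}\label{app:waves}

The first lemma describes outgoing waves with a parameter. It does not require distinct wave speeds, which matters when $\bar B$ is normal to the interface.

\begin{lem}\label{lem:wave0}
Let $A_\pm^0,A^1,A$ be symmetric $3\times3$ matrices of class $C^3$ in $y'$. Suppose that $A(0)>0$, $A^1(0)=0$ and $A^0_\pm(0)=\theta_\pm I$ with $\theta_\pm>0$. For small $y'$ there are $C^3$ matrices $\Lambda_\pm(y')$, diagonalizable with positive eigenvalues, with $\Lambda_\pm(0)=(\theta_\pm A(0)^{-1})^{1/2}$ and the following property. The function $(sI-|y_3|\Lambda_\pm)_+^3$ is locally $C^{2,1}$ in $(s,y)$ for $\pm y_3\ge0$, and it is annihilated there by $A_\pm^0\p_s^2+A^1\p_s\p_3-A\p_3^2$.
\end{lem}

\begin{proof}
We solve
\begin{equation}\label{riccati}
A_\pm^0\mp A^1\Lambda-A\Lambda^2=0
\end{equation}
by the implicit function theorem. At $y'=0$ the derivative is $M\mapsto-A(\Lambda M+M\Lambda)$, which is invertible because $\Lambda(0)$ is positive definite. The matrix $\mathsf H=\Lambda^TA+A\Lambda\pm A^1$ is symmetric and, for small $y'$, positive definite. By \eqref{riccati}, $\mathsf H\Lambda=\Lambda^TA\Lambda+A^0_\pm$ is symmetric and positive definite. Hence $\tilde\Lambda=\mathsf H^{1/2}\Lambda\mathsf H^{-1/2}$ is symmetric and positive definite, and
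\[
(sI-|y_3|\Lambda)_+^3=\mathsf H^{-1/2}(sI-|y_3|\tilde\Lambda)_+^3\,\mathsf H^{1/2}.
\]
On this function $\p_3$ acts as $\mp\Lambda\p_s$, so the equation follows from \eqref{riccati}.

It remains to see that $M\mapsto(M)_+^3$ is locally $C^{2,1}$ on symmetric $3\times3$ matrices. For a polynomial $f$ and $M=\operatorname{diag}(\lambda_i)$, the Daletskii--Krein formula (see \cite{Bh}, or check it on monomials) gives
\[
\frac{d^3}{dr^3}f(M+rM')_{il}\Big|_{r=0}=6\sum_{j,k}f[\lambda_i,\lambda_j,\lambda_k,\lambda_l]M'_{ij}M'_{jk}M'_{kl}.
\]
The divided differences are bounded by $\frac16\sup|f'''|$ over an interval containing the spectrum. On a compact interval, $(\lambda)_+^3$ is a uniform limit of polynomials with uniformly bounded third derivatives. So $M\mapsto(M)_+^3$ is locally a uniform limit of maps with uniformly bounded third derivatives.
\end{proof}

\begin{lem}\label{lem:wave1}
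Let $c_\pm>0$ and $k_1,k_2\in\R$. Let $f(s,y_3)$ be homogeneous of degree two and locally Lipschitz on each quadrant $\{s\ge0,\ \pm y_3\ge0\}$. Then the problem
\[
\p_s^2v-c_\pm^2\p_3^2v=f\ \text{ for }\pm y_3>0,\qquad\jump v=k_1s^4,\quad\jump{\p_3v}=k_2s^3,\qquad v=\p_sv=0\ \text{ at }s=0
\]
has a solution which is homogeneous of degree four. On each quadrant it is locally $C^{1,1}$, and it is $C^2$ away from the ray $|y_3|=c_\pm s$.
\end{lem}

\begin{proof}
Extend $f$ evenly in $y_3$ from each quadrant, and apply Duhamel's formula with speed $c_\pm$. The resulting solutions are homogeneous of degree four. Their first derivatives are integrals of $f$ along characteristics, and so are locally Lipschitz. Add $\lambda_\pm(s-|y_3|/c_\pm)_+^4$. The jump conditions prescribe $\lambda_+-\lambda_-$ and $\lambda_+/c_++\lambda_-/c_-$, which determines $\lambda_\pm$. Finally, by homogeneity,
\[
s\,\p_s^2v+y_3\,\p_s\p_3v=3\p_sv,\qquad s\,\p_s\p_3v+y_3\,\p_3^2v=3\p_3v.
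\]
Together with the equation, these relations express the second derivatives as continuous functions wherever $y_3^2\ne c_\pm^2s^2$.
\end{proof}

\end{document}
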